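\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\begin{center}
{\large\bf Darboux-B\"acklund Classification of Rational Solutions\\
of the $n$-Particle Painlev\'e IV System}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .3in
\begin{center}{\large\bf ABSTRACT}\end{center}
\noindent
All rational solutions of the $n$-particle (Calogero type) Painlev\'e IV
system are determined, for every $n$ and every transcendental value of the
coupling. They are the Darboux-B\"acklund transforms of basic solutions
labelled by the rectangular partitions and by the $3$-cores of $n$. Their
$\tau$-functions are determinants of matrices linear in $x$. The case $n=1$
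is the classical list of rational Painlev\'e IV functions.

\section{Introduction}
Two remarks underlie this paper. The first concerns the AKNS string
equations, from which Aratyn, Gomes and Zimerman \cite{AGZ} built the
rational solutions of Painlev\'e IV by Darboux-B\"acklund (DB)
transformations of a few seeds. These equations make sense for $n\times n$
matrices, and they then contain a system of $n$ Painlev\'e IV particles with
a Calogero coupling $\kappa$. The second is that a transcendental $\kappa$
can be specialized to zero inside a rational solution without losing any
pole, so that the scalar theory controls the interacting system. Together
they lead to the complete list of rational solutions, stated in
Section~\ref{sec:list}. One parameter value can now carry arbitrarily many
rational solutions, and for some $n$ the ``$-2x/3$ hierarchy'' disappears.

The scalar classification is due to Murata \cite{Mu}, with determinant
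formulas in \cite{KO,NY,AGZ}. It has since been extended to the
$A_{2n}$ Noumi-Yamada systems \cite{CGGM,GGM}. That proof uses a scalar
Schr\"odinger operator, which is not available here. The $n$-particle system
was introduced by Takasaki \cite{Ta}. Its matrix form and Lax pair are given
in \cite{Ka,BCR}, and its B\"acklund group in \cite{BGS}; see also
\cite{BRRS}. The closest results on special solutions are those of
\cite{BCR}, where coupled Painlev\'e II solutions are produced from uncoupled
ones at special couplings, and of \cite{BGS}, where symmetric configurations
are reduced to fewer particles. We know of no earlier classification of
rational solutions for $n\ge2$.

\section{Matrix AKNS string condition and the $n$-particle system}
Let $f_0,f_1,f_2$ be $n\times n$ matrices and $\alpha_i$ scalars, with
indices taken modulo $3$, such that
\begin{equation}
f_i'=f_if_{i+1}-f_{i+2}f_i+\alpha_i,\qquad \sum_i f_i=x,\qquad
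\sum_i\alpha_i=1 .
\label{sym}
\end{equation}
For $P=f_0$ and $Q=f_1$ this reads
\begin{equation}
P'=-xP+P^2+PQ+QP+\alpha_0,\qquad Q'=xQ-Q^2-PQ-QP+\alpha_1 .
\label{PQ}
\end{equation}
The Hamiltonian $H=\tr(f_0f_1f_2+\alpha_1f_0-\alpha_0f_1)$ satisfies
$H'=\tr f_0f_1$, and the commutator $K=[f_i,f_{i+1}]$ is constant.

Let $q$ be an invertible solution of $q'=(f_1-x)q$, and put
$r=-q^{-1}(f_0f_1+\alpha_0)$ and $\nu=\alpha_2-\alpha_0-1-K$.
Differentiation gives
\[
q''+xq'=2qrq-(\nu+1)q,\qquad r''-xr'=2rqr-r(\nu-1).
\]
Up to rescaling, these are the string equations of \cite{AGZ} with $\nu$
promoted to a matrix. For $n=1$ the function $-\sqrt2f_1(\sqrt2x)$ solves
the Painlev\'e IV equation of \cite{AGZ} with $\mu^2=\alpha_1^2$.

The $n$-particle system is obtained by imposing
\begin{equation}
K=[P,Q]=\kappa(1-vw),\qquad wv=n,\qquad\kappa\ne0,
\label{CM}
\end{equation}
with a column $v$ and a row $w$. Conjugacy classes of such pairs form the
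Calogero-Moser space $\cC_n$. When the eigenvalues $y_j$ of $f_1$ are
distinct and nonzero, they obey
\begin{equation}
\begin{split}
y_j''={}&\frac{y_j'^2-\alpha_1^2}{2y_j}+\frac32y_j^3-2xy_j^2
+\Bigl(\frac{x^2}{2}+\alpha_2-\alpha_0\Bigr)y_j\\
&-2\kappa^2\sum_{k\ne j}\frac{y_j(y_j+3y_k)}{(y_j-y_k)^3}\,.
\end{split}
\label{newton}
\end{equation}
Solutions are always regarded as curves in $\cC_n$. A solution is called
\emph{rational} if $\tr W$ is rational in $x$ for every word $W$ in $P,Q$.
In the situation of \eqref{newton} this means that the symmetric functions
of the $y_j$ are rational.

The \emph{weight} of a word is its degree in $P$ minus its degree in $Q$.
A \emph{fixed point} is a point of $\cC_n$ invariant under
$(P,Q)\to(\varepsilon P,Q/\varepsilon)$, that is, one at which all traces of
nonzero weight vanish. The following published results will be used.
\begin{itemize}
\item[(A)] $\cC_n$ is a smooth affine variety, the pairs \eqref{CM} form a
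principal $PGL_n$-bundle over it, and traces of words generate its
coordinate ring \cite{Wi}.
\item[(B)] Fixed points correspond bijectively to partitions $\lambda$ of
$n$, in such a way that $\det\bigl(\sum_kkt_k(P/\kappa)^{k-1}-Q\bigr)$ is a
constant multiple of the Schur polynomial $S_\lambda(t)$ \cite{Wi}.
\item[(C)] Over $\bQ$, the ring of traces of two generic matrices is
finitely generated, and the algebra generated by the matrices and the traces
is a finite module over it \cite{Pr}.
\item[(D)] Over an algebraically closed field, two matrices whose commutator
has rank at most one are simultaneously triangularizable \cite{Gu}.
\item[(E)] Let $e_0,e_1,e_2$ be the unit vectors and
$e_*=(\frac13,\frac13,\frac13)$. For $n=1$ all solutions are meromorphic, so
algebraic ones are rational. A rational solution exists exactly when
$\alpha\in\bZ^3$ or $\alpha\in\pm e_*+\bZ^3$, and it is unique
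\cite{Mu,NY}. For $\alpha=e_0,e_1,e_2,e_*$ it is $f_i=\alpha_ix$.
\end{itemize}
Since an algebraic solution is defined over a finitely generated field,
(E) holds over any algebraically closed field of characteristic zero.

\section{Basic Polynomial Solutions}
The functions $G_{jk}=wP^jQ^kv$ also generate the coordinate ring of
$\cC_n$. Indeed, reordering with \eqref{CM} makes every $wWv$ a polynomial
in the $G_{jk}$ and reduces every trace to these and to the $\tr P^jQ^k$.
The identity $\tr[P,P^jQ^{k+1}]=0$ then gives
$(k+1)\tr P^jQ^k=\sum_lwQ^{k-l}P^jQ^lv$.

At a fixed point only $g_j=G_{jj}$ can be nonzero. The transposition
\begin{equation}
(P,Q,v,w)\to(Q^T,P^T,w^T,v^T)
\label{transp}
\end{equation}
exchanges $G_{jk}$ and $G_{kj}$, so it leaves each fixed point in place.
The coefficient of $t_1^{n-2}t_2$ in (B) shows that $\tr PQ\in\kappa\bQ$ at
a fixed point.

Let $\lambda$ have $\ell$ rows and put $m_i=\lambda_i+\ell-i$. Take
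$\kappa=1$ for a moment, and compute the Baker function
$S_\lambda(t_k-z^{-k}/k)/S_\lambda(t_k)$ at $t=(y,0,0,\ldots)$ in two ways.
By (B) and \eqref{CM} it equals
\[
\det\bigl(1-(y-Q)^{-1}(z-P)^{-1}\bigr)=1-w(z-P)^{-1}(y-Q)^{-1}v .
\]
By the Wronskian formula for $S_\lambda$ it equals
\begin{equation}
e^{-yz}(yz)^{-\ell}\prod_{i=1}^\ell(y\partial_y-m_i)\,e^{yz}
=\sum_{k=0}^\ell(-1)^kc_k(yz)^{-k},
\label{baker}
\end{equation}
which defines numbers $c_k$ with $c_0=1$ and $c_\ell=\prod m_i\ne0$.
Restoring $\kappa$ we get $g_j=(-\kappa)^jc_{j+1}$, and in particular
$c_1=n$.

\subsection{Rectangular partitions}
We ask when a fixed point is a constant solution of \eqref{PQ}. The vector
field is the sum of $x(-P,Q)$, which vanishes at fixed points, and of
\[
\xi_+=(P^2,\ \alpha_1-PQ-QP),\qquad \xi_-=(\alpha_0+PQ+QP,\ -Q^2).
\]
These two have different weights and must vanish separately. At a fixed
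point $\xi_+G_{jk}=0$ unless $k=j+1$, and
\[
\xi_+G_{j,j+1}=jg_{j+1}+\sum_{l=0}^j wP^jQ^l(\alpha_1+K-2PQ)Q^{j-l}v .
\]
From \eqref{CM} we have, for $0\le l\le j$,
\[
wP^jQ^lKQ^{j-l}v=\kappa(1-n\delta_{lj})g_j,\qquad
wP^jQ^lPQ^{j+1-l}v=g_{j+1}-l\kappa g_j .
\]
Therefore
$\xi_+G_{j,j+1}=-(j+2)g_{j+1}+[\kappa((j+1)^2-n)+(j+1)\alpha_1]g_j$,
and $\xi_+$ vanishes exactly when
\begin{equation}
(k+1)c_{k+1}=(n-k\alpha_1/\kappa-k^2)\,c_k,\qquad k\ge0 .
\label{rec}
\end{equation}
Since $c_\ell\ne0=c_{\ell+1}$, the quadratic factor must be $(a-k)(b+k)$
with $a=\ell$ and $b=n/\ell$. Then $\alpha_1=\kappa(b-a)$ and
$c_k=\binom ak b(b+1)\cdots(b+k-1)$. With these $c_k$, formula
\eqref{baker} says that
$y^{-a}\prod_i(y\partial_y-m_i)=y^b\partial_y^ay^{-b}$. Comparing kernels,
the $m_i$ are $b,\ldots,b+a-1$, so $\lambda$ is the rectangle $(b^a)$.
Conversely this rectangle satisfies \eqref{rec}. The map \eqref{transp}
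turns $\xi_-$ into $-\xi_+$ with $\alpha_1$ replaced by $-\alpha_0$.

The constant fixed points are thus exactly
\begin{equation}
\lambda=(b^a),\qquad ab=n,\qquad
\alpha=\bigl(\kappa(a-b),\,\kappa(b-a),\,1\bigr).
\label{seedH}
\end{equation}

\subsection{$3$-cores}
Let $\omega=e^{2\pi\mathrm i/3}$ and $\theta=\omega-\omega^2$. Define a
second pair $(P,Q)$ and numbers $\beta_\pm$ by
\begin{equation}
f_j=\frac x3+\omega^jP+\omega^{-j}Q,\qquad
\alpha_j=\frac13+\omega^j\beta_++\omega^{-j}\beta_- .
\label{star}
\end{equation}
This pair satisfies \eqref{CM} with coupling $\kappa_*=-\kappa/\theta$, and
\eqref{sym} becomes
\begin{equation}
P'=\theta\Bigl(\frac x3P-Q^2\Bigr)+\beta_+,\qquad
Q'=-\theta\Bigl(\frac x3Q-P^2\Bigr)+\beta_- .
\label{PQstar}
\end{equation}
If a fixed point is a constant solution, taking traces gives $\beta_\pm=0$.
The fields $(0,P^2)$ and $(Q^2,0)$ must then vanish separately, and by
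\eqref{transp} these two conditions are equivalent.

The flow of $(0,P^2)$ shifts $t_3$ in the determinant in (B). That
determinant is monic in $t_1$, and it determines all $G_{jk}$ through the
Baker function. So the condition is $\partial S_\lambda/\partial t_3=0$. By
the Murnaghan-Nakayama rule, this means that $\lambda$ has no rim hook of
length $3$. The constant fixed points of \eqref{PQstar} are thus exactly
\begin{equation}
\lambda\ \text{a $3$-core of size }n,\qquad \alpha=e_* .
\label{seedO}
\end{equation}
For instance, for $n=2$ one has $y_{1,2}=x/3\pm c$ with $3c^4=-\kappa^2$,
which can be checked directly in \eqref{newton}.

We call \eqref{seedH}, its cyclic relabellings and \eqref{seedO} the
\emph{basic solutions}. By (B), the eigenvalues of $P+Q$ are rescaled zeros
of a generalized Hermite polynomial in the first case and of a generalized
Okamoto polynomial in the second. The link between fixed points and zeros of
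Hermite Wronskians is studied in \cite{FV}, and cores also label the fixed
loci of roots of unity on $\cC_n$ \cite{BM}.

\section{Rational solutions and their $\tau$-functions}
\subsection{Scaling limits}
Consider an algebraically closed field with a non-archimedean absolute value
that is trivial on $\bQ$. A bar denotes reduction to the residue field. The
\emph{size} of a pair \eqref{CM} over this field is
$R=\max_W|\tr W|^{1/\deg W}$. The maximum is attained, by (C).

Let $|\sigma|\ge R$, $\sigma\ne0$. By (C), the matrices $P/\sigma$ and
$Q/\sigma$ generate a finite module over the valuation ring, and so they
preserve a lattice. In a basis of this lattice the entries of $P,Q$ are
bounded by $|\sigma|$. If moreover $|\kappa|<|\sigma|^2$, the reductions of
$P/\sigma$ and $Q/\sigma$ are simultaneously triangularizable by (D). We
call their $n$ pairs of diagonal entries the \emph{particles at scale
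$\sigma$}. The reduction of $\tr W/\sigma^{\deg W}$ is the sum of the
monomial $W$ over the particles. Hence the particles all vanish exactly when
$R<|\sigma|$. In particular,
\begin{equation}
R>|\kappa|^{1/2}\quad\Longrightarrow\quad
\text{$P$ or $Q$ has an eigenvalue of absolute value }R .
\label{size}
\end{equation}

Here is a first application. Let $(P,Q)$ be a complex pair with $P$
nilpotent, and apply \eqref{size} to $(P/\varepsilon,\varepsilon Q)$ over
Puiseux series in $\varepsilon$. The size is at most $1$, so there is a limit
in $\cC_n$ as $\varepsilon\to0$. The limit is a fixed point with the same
value of $\tr PQ$. Thus
\begin{equation}
P\ \text{nilpotent}\quad\Longrightarrow\quad\tr PQ\in\kappa\bQ .
\label{nilp}
\end{equation}

Now take a rational solution, and an absolute value on $\bC(x)$ such that
$|g'|\le\delta|g|$ for all $g$. Let $\sigma\in\bC(x)$ satisfy
\[
|\sigma|\ge\max(\delta,|x|),\qquad|\sigma|^2\ge|\alpha_i|,\qquad
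|\sigma|^2>|\kappa| .
\]
We claim that $(f_0,f_1)$ has size $R\le|\sigma|$, and that each particle
$u=(u_0,u_1,u_2)$ at scale $\sigma$ satisfies
\begin{equation}
\dot u_i+\overline{\sigma'/\sigma^2}\,u_i
=u_i(u_{i+1}-u_{i+2})+\overline{\alpha_i/\sigma^2},\qquad
\sum_iu_i=\overline{x/\sigma}.
\label{limit}
\end{equation}
The dot is the derivation induced by $\sigma^{-1}d/dx$ on the residue field
of $\bC(x)$, extended to its algebraic closure.

Suppose first that $R\le|\sigma|$. Differentiate $\tr W$ by means of
\eqref{PQ} and reduce. The result is
$\sum_u\nabla W(u)\cdot\mathcal E(u)=0$, where the sum is over the particles
and $\mathcal E$ is the difference of the two sides of \eqref{limit} for
$i=0,1$. The gradient of a polynomial can be prescribed at finitely many
distinct points, so $\mathcal E(u)=0$ for each particle.

If $R>|\sigma|$, do the same at a scale of absolute value $R$. The
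derivative, $x$ and $\alpha$ all drop out, and we are left with
\begin{equation}
u_i(u_{i+1}-u_{i+2})=0,\qquad u_0+u_1+u_2=0 .
\label{hom}
\end{equation}
The only solution is $u=0$. This contradicts the definition of $R$ and
proves the claim.

\subsection{Finite poles}
Use the order of the pole at $x_0$ as absolute value, and
$\sigma=1/(x-x_0)$. Then \eqref{limit} reads $-u_i=u_i(u_{i+1}-u_{i+2})$
with $\sum u_i=0$. Its nonzero solutions are $(0,1,-1)$, $(-1,0,1)$ and
$(1,-1,0)$. Let $k_0,k_1,k_2$ be the numbers of particles of these three
types. Then
\[
\tr f_i=\frac{k_{i+2}-k_{i+1}}{x-x_0}+O(1),\qquad
\tr f_{i+1}f_{i+2}=-\frac{k_i}{(x-x_0)^2}+O(1).
\]
The second expansion has no residue because $\tr f_{i+1}f_{i+2}$ is the
derivative of a Hamiltonian.

If all $k_i$ vanish, then $R<|\sigma|$, and $x_0$ is not a pole of any
trace. For otherwise $R>1$, and a word of degree $k$ with $|\tr W|=R^k$ has
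$|(\tr W)'|=|\sigma|R^k$, whereas \eqref{PQ} bounds this by $R^{k+1}$.

Define the monic polynomials $\tau_i=\prod_{x_0}(x-x_0)^{k_i(x_0)}$, of
degrees $d_i$. All poles of the solution are zeros of $\tau_0\tau_1\tau_2$.
Up to polynomials in $x$,
\begin{equation}
\tr f_i\equiv\Bigl(\ln\frac{\tau_{i+2}}{\tau_{i+1}}\Bigr)',\qquad
\tr f_{i+1}f_{i+2}\equiv(\ln\tau_i)'' .
\label{tau}
\end{equation}

\subsection{Behaviour at infinity}\label{sec:inf}
We now work with Puiseux series in $1/x$ and $\sigma=x$. By \eqref{limit}
each particle is one of the four points $e_a$, $a=0,1,2,*$. Let $n_a$ be
their multiplicities. In particular $\tr f_0f_1=n_*x^2/9+o(x^2)$.

The matrix $Z=f_0+3f_1$ separates the four points. Split the space
according to the limits of the eigenvalues of $Z/x$, so that
$Z=\bigoplus Z_a$, and write $Y=f_1$ in blocks $Y_{ab}$. For $a=0,1,2$ let
$(P_a,Q_a)$ be the $a$-th diagonal blocks of $(f_{a+1},f_{a+2})$. For $a=*$
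take the diagonal blocks of the pair \eqref{star}. Each $(P_a,Q_a)$ again
satisfies \eqref{CM}, with the blocks $v_a,w_a$ of $v,w$.

The spectral projectors are polynomials in $Z/x$ with integral coefficients,
so they become triangular on reduction. It follows that the particles of
$(P_a,Q_a)$ at scale $x$ vanish. Hence $R_a<|x|$, where $R_a$ is the larger
of $1$ and the size of $(P_a,Q_a)$.

Choose bases in which $P_a,Q_a$ are bounded by $R_a$. Then
$|v_aw_a|\le R_a^2$, and after multiplying each basis by a scalar we have
$|v_a|,|w_a|\le R_a$. For $a\ne b$, the equation
$Z_aY_{ab}-Y_{ab}Z_b=-\kappa v_aw_b$ gives $|Y_{ab}|\le R_aR_b/|x|$.

By (A), in this basis the matrices satisfy \eqref{sym} up to a term
$[A,\,\cdot\,]$. The off-diagonal blocks of the right side of \eqref{sym}
are bounded by $R_aR_b$. Since $Z'$ is block diagonal, this forces
$|A_{ab}|\le R_aR_b/|x|$ for $a\ne b$. Off-diagonal blocks therefore
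contribute at most $\max_bR_a^2R_b^2/|x|^2<R_a^2$ to the $a$-th diagonal
equation. So $(P_a,Q_a)$ satisfies \eqref{PQ} (cyclically relabelled) or
\eqref{PQstar}, up to a commutator with $A_{aa}$ and an error smaller than
$R_a^2$.

Take a word $W$ in $P_a,Q_a$ of degree $k$ and nonzero weight. The terms
linear in $x$ contribute a nonzero multiple of $x\tr W$ to $(\tr W)'$, and
the other terms are bounded by $R_a^{k+1}$. Thus
\[
|\tr W|\le R_a^{k+1}/|x|<R_a^k .
\]
Applied to the powers of $P_a$ and $Q_a$, this contradicts \eqref{size}
unless $R_a=1$. We conclude that \emph{each pair $(P_a,Q_a)$ tends to a
fixed point of $\cC_{n_a}$ as $x\to\infty$.}

Let $h_a\in\kappa\bQ$ be the limit of $\tr P_aQ_a$ for $a=0,1,2$. The traces
of the block equations give
\[
x\tr P_a\to n_a\alpha_{a+1}+2h_a,\qquad
x\tr Q_a\to2h_a-n_a\alpha_{a+2},
\]
and $x\tr(P_*+Q_*)\to n_*(\alpha_1-\alpha_2)$. Adding the blocks, the
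polynomial part of $\tr f_i$ is $(n_i+n_*/3)x$. Comparing the coefficient of
$1/x$ in $\tr f_0$ with \eqref{tau}, we find
\[
d_2-d_1\in(n_2-n_1)\alpha_0+(n_0-n_*)(\alpha_2-\alpha_1)+\kappa\bQ .
\]
Introduce the quadratic form
$\cD(\beta)=\sum_{i=0}^2(n_i-n_*)\beta_{i+1}\beta_{i+2}$ on the plane
$\sum\beta_i=0$. The last relation and its cyclic shifts become
\begin{equation}
d_i-d_j\in\cD(\alpha-e_i)-\cD(\alpha-e_j)+\kappa\bQ .
\label{degrees}
\end{equation}

\section{Darboux-B\"acklund transformations}
From now on $\kappa$ is irrational. The transformation
\[
s_0:\quad (f_0,f_1,f_2)\to
(f_0,\ f_1+\alpha_0f_0^{-1},\ f_2-\alpha_0f_0^{-1}),\qquad
\alpha\to(-\alpha_0,\ \alpha_1+\alpha_0,\ \alpha_2+\alpha_0)
\]
and its cyclic shifts $s_1,s_2$ preserve \eqref{sym} and $K$ \cite{BGS}.

The map $s_0$ is defined unless $\det f_0\equiv0$. In that case let $\Pi$ be
the spectral projector of $f_0$ for the eigenvalue $0$, of rank $m$, on a
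disc where $m$ is constant. Differentiating $\tr\Pi f_0=0$ gives
$m\alpha_0=-2\tr\Pi f_0f_1$. The compressions of $f_0,f_1$ by $\Pi$ satisfy
\eqref{CM}, and the first is nilpotent. So $\alpha_0\in\kappa\bQ$ by
\eqref{nilp}. We call $s_i$ \emph{admissible} if $\alpha_i\notin\kappa\bQ$.
An admissible $s_i$ is a bijection from the rational solutions at $\alpha$
onto those at $s_i\alpha$.

Mark the image under $s_0$ by a tilde. The traces $\tr f_0f_1$ and
$\tr f_2f_0$ change by constants, and
$\tr\tilde f_1=\tr f_2+(\ln\det f_0)'$. Hence $s_0$ exchanges $n_1$ and
$n_2$ and keeps $n_0$ and $n_*$. By \eqref{tau},
\begin{equation}
\tilde\tau_1=\tau_1,\qquad\tilde\tau_2=\tau_2,\qquad
\tilde\tau_0\,\tau_0=\text{const}\cdot\tau_1\tau_2\det f_0 ,
\label{stau}
\end{equation}
as in the scalar case \cite{NY}. Since $s_0\beta=-(\beta_0,\beta_2,\beta_1)$
when $\sum\beta_i=0$, we also have $\tilde\cD(s_0\beta)=\cD(\beta)$.

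Choose $\zeta_1,\zeta_2,\ldots$ with $1,\kappa,\zeta_1,\zeta_2,\ldots$
linearly independent over $\bQ$, such that
\[
\alpha=\alpha^0+\kappa\alpha^1+\sum_l\zeta_l\gamma^l,\qquad
\alpha^0,\alpha^1,\gamma^l\in\bQ^3 .
\]
The vectors $\alpha^1$ and $\gamma^l$ have coordinate sum zero. Let $\Gamma$
be the rational span of the $\gamma^l$. The expression in \eqref{degrees} is
affine in $\alpha$ with rational coefficients. Separating its components
over $\bQ$ shows that
\begin{equation}
\Gamma\subset\ker\cD,\qquad d_i=\eta+\cD(\alpha^0-e_i),
\label{eta}
\end{equation}
with $\eta$ independent of $i$. The map $s_0$ fixes $e_1$ and $d_1$, so
$\eta$ is unchanged by $s_0$. Likewise it is unchanged by $s_1$, $s_2$ and
cyclic relabelling.

\subsection{Darboux-B\"acklund transformations and the two hierarchies}
\label{sec:hier}
Let $\Gamma=0$. If $\alpha_i^0<0$, then $s_i$ is admissible, and it lowers
by one the number of reflecting lines that separate $\alpha^0$ from the
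triangle $\{\alpha_i^0\ge0\}$. So a finite chain of admissible steps brings
$\alpha^0$ into this triangle. Two sets of parameters are of interest.

The first is $\alpha\in\pm e_*+\bZ^3$. It is stable under the $s_i$, and the
chain ends at $e_*$.

For the second, let $\alpha^0\in\bZ^3$. Since its coordinates sum to $1$,
there is a unique $k$ such that $\alpha^0_{k+1}$ and $\alpha^0_{k+2}$ are
both $\ge1$ or both $\le0$. We require
\begin{equation}
\alpha^1=(a-b)(e_{k+1}-e_{k+2})\qquad\text{with }a,b\in\bZ_{>0},\quad ab=n .
\label{setH}
\end{equation}
An admissible $s_0$ has $\alpha_0^0\neq0$ and sends $\alpha^0$ to
$(-\alpha_0^0,1-\alpha_2^0,1-\alpha_1^0)$. It therefore acts on $k$ by the
transposition $(1\,2)$, and it preserves \eqref{setH} with the same $a,b$.
The chain ends at $\alpha^0=e_k$, where \eqref{setH} is the parameter of a
relabelled basic solution \eqref{seedH}.

Running the chains backwards from the basic solutions gives rational
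solutions on both sets. By \eqref{eta}, the degrees of their $\tau_i$ are
$n$ times the degrees for $n=1$.

\subsection{Reduction to the basic solutions}\label{sec:red}
Let $\kappa$ be transcendental, and consider any rational solution with
$\Gamma=0$. Extend the $\kappa$-adic absolute value of $\bQ(\kappa)$ to
$\bC$, so that $|\kappa|<1$. Equip $\bC(x)$ with the Gauss norm, for which
the norm of a polynomial is the largest absolute value of its coefficients,
and take $\sigma=1$. By \eqref{limit}, the particles are algebraic solutions
of the scalar system with parameter $\alpha^0$. Hence (E) gives
\begin{equation}
\alpha^0\in\bZ^3\qquad\text{or}\qquad\alpha^0\in\pm e_*+\bZ^3 .
\label{nec}
\end{equation}
After the chain of Section~\ref{sec:hier} we may assume $\alpha^0=e_a$ with
$a\in\{0,1,2,*\}$. By (E), all particles then equal $xe_a$.

We show next that $\tau_i=1$, by a rescaling of Zalcman type. Suppose that
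$\tau_i(x_0)=0$. Put $\sigma=1$ if $|x_0|\le1$ and $\sigma=x_0$ otherwise,
and use the Gauss norm in $X=\sigma(x-x_0)$. By \eqref{tau},
\[
\sigma^{-2}\tr f_{i+1}f_{i+2}=\text{polynomial}-\sum_j(X-X_j)^{-2},
\]
where $X_j$ runs over the zeros of $\tau_i$ with multiplicity. The left side
and each fraction have norm at most $1$, and so the polynomial does too. All
fractions have the same sign. The reduction therefore has a pole at $X=0$,
and the particles cannot all be polynomials in $X$.

For $|x_0|\le1$ this contradicts $u=xe_a$. For $|x_0|>1$, equation
\eqref{limit} is autonomous:
\[
\dot u_i=u_i(u_{i+1}-u_{i+2}),\qquad\sum_iu_i=1 .
\]
Expand an algebraic solution at $X=\infty$. It is bounded, since otherwise
its leading coefficients would be a nonzero solution of \eqref{hom}. So it
tends to one of the four equilibria $e_b$. The linearization at $e_b$ is
invertible, while differentiation lowers the order of a Puiseux series.
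Hence $u=e_b$ identically, which is again a contradiction.

The solution thus has no finite poles, and all traces are polynomials. The
coefficients $n_i+n_*/3$ of $x$ in $\tr f_i$ and $n_*/9$ of $x^2$ in
$\tr f_0f_1$ are rational, so reduction does not change them. Comparison
with the particles $xe_a$ gives $n_a=n$. There is then a single block in
Section~\ref{sec:inf}, and $(P_a,Q_a)$ tends to a fixed point. Its traces
are bounded polynomials, hence constant. The solution is therefore basic.

\subsection{Absence of other parameter values}
Keep $\kappa$ transcendental, and suppose that a rational solution has
$\Gamma\ne0$. Apply $s_1$, then $s_0$, and then take $f_{i+1}$ as the new
$f_i$. The result is
\[
T_0:\quad\alpha\to(\alpha_0,\ \alpha_1+1,\ \alpha_2-1),
\]
and the multiplicities $n_a$ return to their original values. Define
$T_1,T_2$ cyclically. For $n=1$, $T_1$ keeps $\mu$ and raises $\nu$ by $2$,
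as the transformation $G$ of \cite{AGZ} does. All powers of $T_j$ consist of
admissible steps if $\alpha_{j+1},\alpha_{j+2}\notin\bQ+\kappa\bQ$.

Since $\Gamma\ne0$, at most one $\alpha_j$ lies in $\bQ+\kappa\bQ$. If one
does, $\Gamma$ is the line along which $T_j$ translates. If none does, all
three $T_j$ are available. In either case there is a rational solution at
each point of $\alpha+(\Gamma\cap\bZ^3)$. By \eqref{eta} all these solutions
have the same degrees $d_i$.

Put $\tau=\tau_0\tau_1\tau_2$ and $d=\deg\tau$. The size bounds of Section~4
show that each of these solutions has $\tr W=N_W/\tau^{\deg W}$, with a
polynomial $N_W$ of degree at most $(d+1)\deg W$. For a finite generating
set of words, the relations of $\cC_n$ and the differential equations are
polynomial conditions on $\alpha$ and on the coefficients of $\tau$ and
$N_W$. By Chevalley's theorem, the parameters admitting a solution of this
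form make up a constructible set.

This set meets the affine space
$\alpha+\Gamma\otimes\bC=\alpha^0+\kappa\alpha^1+\Gamma\otimes\bC$ in a
Zariski dense subset, so it contains a nonempty open part of that space. The
open part contains a point $\alpha^0+\gamma+\kappa\alpha^1$ with
$\gamma\in\Gamma$ and $\alpha^0+\gamma\notin\frac13\bZ^3$. This contradicts
\eqref{nec}. Hence $\Gamma=0$ for every rational solution.

\subsection{The list of rational solutions}\label{sec:list}
Every rational solution has now been joined to a basic one. A chain of
admissible steps is a bijection on rational solutions, so they can be counted
at the end of the chain. We have proved the following.

\medskip\noindent{\bf Theorem.} {\it Let $n\ge1$ and let $\kappa$ be
transcendental. The system \eqref{sym}, \eqref{CM} has no rational solutions
outside the following two cases.
\begin{itemize}
\item[(H)] For some index $k$,
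\[
\alpha_{k+1}=A+\kappa(a-b),\qquad\alpha_{k+2}=B-\kappa(a-b),\qquad
\alpha_k=1-A-B,
\]
where $a,b$ are positive integers with $ab=n$, and $A,B$ are integers that
are both $\ge1$ or both $\le0$. There is exactly one rational solution. It
is a DB transform of the basic solution of the rectangle $(b^a)$.
\item[(O)] $\alpha\in\pm(\frac13,\frac13,\frac13)+\bZ^3$. The rational
solutions are the DB transforms of the basic solutions \eqref{seedO}. There
is exactly one for each $3$-core of size $n$.
\end{itemize}}

For $n=1$, case (H) consists of the ``$-2x$'' and ``$-1/x$'' hierarchies of
\cite{AGZ}, and case (O) is the ``$-2x/3$'' hierarchy. By \cite{GO}, the
number of solutions in case (O) is
$\sum_{m\mid3n+1}\left(\frac m3\right)$, a sum of Legendre symbols. It is
unbounded in $n$. It vanishes exactly when some prime $p\equiv2\pmod 3$
divides $3n+1$ to an odd power, as happens for $n=3,7,11$.

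\subsection{Determinant representation}
Let $f^{(0)}$ be a basic solution, and let $f^{(p)}=s_{i_p}f^{(p-1)}$,
$p=1,\ldots,N$, be an admissible chain. Fix $m\in\{0,1,2\}$. We compute the
polynomial $\tau_m$ of $f^{(N)}$ with the reflection functors of \cite{CH}.

To each level $p$ we attach spaces $V_0,V_1,V_2$, maps $M_{ij}:V_j\to V_i$
for $i\ne j$, and maps $\hat v:\bC\to V_m$ and $\hat w:V_m\to\bC$. At level
$N$ all the spaces are zero. For each $i$ put $U=V_{i+1}\oplus V_{i+2}$,
with an extra summand $\bC$ if $i=m$, and let $J=\mathrm{diag}(1,-1,1)$ on
these summands. Collect the maps leaving $V_i$ into $B:V_i\to U$, and those
entering it into $C:U\to V_i$. We maintain the relations
\begin{equation}
CJB=-\alpha_i^{(p)},\qquad i=0,1,2 .
\label{moment}
\end{equation}

To pass to level $p-1$, take $i=i_p$ and $c=\alpha_i^{(p)}\ne0$. By
\eqref{moment}, $-JBC/c$ is a projector of rank $\dim V_i$. So we can factor
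\[
BC+cJ=\tilde B\tilde C
\]
through a space $\tilde V_i$ of dimension $\dim U-\dim V_i$, and then
$\tilde CJ\tilde B=c$. Replace $V_i,B,C$ by $\tilde V_i,\tilde B,\tilde C$.
At the other two nodes the left side of \eqref{moment} changes by $-c$. Thus
\eqref{moment} holds at level $p-1$.

Let $E_j$ be the projector of $V_0\oplus V_1\oplus V_2$ onto $V_j$, let
$M=(M_{ij})$ with zero diagonal blocks, and put
\[
\Delta^{(p)}=\det\Bigl(\sum_jf_j^{(p)}\otimes E_j+1\otimes M\Bigr).
\]
We have $f^{(p)}_{i+1}=f^{(p-1)}_{i+1}-cf_i^{-1}$ and
$f^{(p)}_{i+2}=f^{(p-1)}_{i+2}+cf_i^{-1}$. So the Schur complements of the
block $f_i$ at levels $p$ and $p-1$ coincide, and
\[
\Delta^{(p)}=\Delta^{(p-1)}(\det f_i)^{-L_i},\qquad
L_j=\delta_{jm}+\dim V_{j+1}+\dim V_{j+2}-2\dim V_j ,
\]
with the dimensions taken at level $p$. On passing to level $p-1$, $L_i$
changes sign and the other two $L_j$ increase by $L_i$. By \eqref{stau}, the
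product $\Delta^{(p)}\prod_j(\tau_j^{(p)})^{L_j}$ is therefore independent
of $p$ up to a constant factor. Comparing $p=N$ with $p=0$, where all
$\tau_j=1$, we obtain
\begin{equation}
\tau_m^{(N)}=\text{const}\cdot
\det\Bigl(\sum_jf_j^{(0)}\otimes E_j+1\otimes M\Bigr).
\label{det}
\end{equation}
Here $M$ is constant and the $f_j^{(0)}$ can be taken linear in $x$. For
$n=1$ this gives the polynomials represented by Wronskians in \cite{AGZ}.

As an example take $n=2$ and the basic solutions \eqref{seedO}, and apply
$s_0$ and then $s_1$. Formula \eqref{det} gives
\[
\tau_1=81\det\bigl(f_0^{(0)}f_1^{(0)}+\tfrac13\bigr)
=(x^2+3)^2-h(2x^2+3)+h^2,\qquad h^2=-27\kappa^2 .
\]
The two values of $h$ belong to the two $3$-cores $(2)$ and $(1,1)$.

\section{Conclusions and Outlook}
The derivation of all rational solutions from a few seeds has been carried
from the Painlev\'e IV equation to its $n$-particle version, for every $n$.
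The two hierarchies and formula \eqref{det} are valid for every irrational
$\kappa$. Their completeness has been proved only for transcendental
$\kappa$.

Some restriction on $\kappa$ is necessary. Take $n=3$ and $\alpha=e_*$. Let
$P$ and $Q$ in \eqref{PQstar} be weighted cyclic shifts in opposite
directions, a form that the flow preserves. Then $P^3=\pi_+$ and $Q^3=\pi_-$
are scalars, and $PQ$ has eigenvalues $u$ and $u\pm\kappa_*$. The system
becomes
\[
\pi_\pm'=\pm\theta(x\pi_\pm-3u^2+\kappa_*^2),\qquad
u'=\theta(\pi_+-\pi_-),\qquad\pi_+\pi_-=u(u^2-\kappa_*^2).
\]
For $\kappa=\pm1$ we have $\kappa_*^2=-1/3$, and there is the rational
solution
\[
u=\frac1{3x^2},\qquad\pi_\pm=\frac1{3x}\mp\frac1{3\theta x^3},
\]
although no $3$-core has size $3$. Whether the theorem holds for algebraic
irrational $\kappa$, and what the full list is for rational $\kappa$, remain
open.

\end{document}
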